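\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremst}{Theorem}
\newtheorem*{corollaryst}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}

\title{Uniform amenability at infinity for groups\\ acting on Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group acting on a Euclidean building is uniformly exact, in the sense of Ozawa, as soon as its point stabilizers are uniformly exact with a common modulus. The building may have any dimension, and need not be locally finite, discrete or algebraic. In particular, cocompact lattices of exotic buildings are uniformly exact, and every convergent sequence of their marked subgroups converges strongly.
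\end{abstract}

\section*{Introduction}

A group is exact, or amenable at infinity, if it has an amenable action on a compact space. Concretely, given a finite subset $E$ of the group, one can attach to each element a probability measure, supported near this element, which hardly changes when the element is multiplied by a member of $E$. N. Ozawa \cite{Oz} recently introduced \emph{uniform exactness}, where the supports have to be controlled in terms of the \emph{cardinality} of $E$ alone. We recall the definition in Section \ref{sec:ue}.

This is a much stronger requirement, since the elements of $E$ may have arbitrarily large and very different lengths. It also has stronger consequences. The ultrapower of a uniformly exact group is exact, and the norm of an element of its group algebra can be estimated on a finite set whose size depends only on the number of terms.

Ozawa proved uniform exactness for free groups, limit groups and some hyperbolic groups, using actions on $\Lambda$-trees, and conjectured it for torsion-free hyperbolic groups and for linear groups. He also pointed out that these two classes and the uniformly amenable groups were the only sources he knew of groups with an exact ultrapower.\\

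Euclidean buildings are the higher rank analogues of trees, and it is natural to ask whether their lattices are uniformly exact. The question goes beyond Ozawa's conjecture. In dimension two there are exotic buildings, which do not come from algebraic groups. Their lattices are not hyperbolic, and often not linear \cite{BCL}. Some of them are simple groups with property (T) \cite{TW,LW}. We answer the question for all Euclidean buildings.

\begin{theoremst}
Let $G$ be a group acting by automorphisms on a Euclidean building $X$. Then $G$ is uniformly exact if and only if the stabilizers of the points of $X$ are uniformly exact with a common modulus. In this case $G$ has a modulus which depends only on that of the stabilizers and on the finite Weyl group of $X$.
\end{theoremst}

Buildings are assumed to be metrically complete, which is automatic for simplicial ones. In dimension one, the theorem shows that uniform exactness is preserved by amalgams and HNN extensions, a point left open in \cite{Oz}. Our main interest is in higher dimension.

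\begin{corollaryst}
Every group acting properly and cocompactly on a Euclidean building is uniformly exact.
\end{corollaryst}

This applies to all cocompact exotic lattices of type $\widetilde A_2$, $\widetilde C_2$ or $\widetilde G_2$. To our knowledge, even the exactness of their ultrapowers is new. Combining it with the results of \cite{Oz}, we get:

\begin{corollaryst}
Let $G$ act properly and cocompactly on a Euclidean building. Then every limit group over $G$ is exact. Moreover, let $\varphi_i:F_k\to G$ be homomorphisms from a free group whose kernels converge to the kernel of an epimorphism $\varphi:F_k\to L$. Then for every $f\in\mathbb C F_k$,
$$\lim_i\|\varphi_i(f)\|_{C^*_r(G)}=\|\varphi(f)\|_{C^*_r(L)}.$$
\end{corollaryst}

Let us mention some earlier results. Ordinary exactness of groups acting properly on buildings follows from the finiteness of their asymptotic dimension \cite{LS,DS}, or from the amenability of the action on the combinatorial boundary \cite{Lec}. These arguments control distances in the building, but not the number of group elements involved. We use their technique of retractions and sectors in Lemma \ref{round}. The closest uniform result is Ozawa's theorem on $\Lambda$-trees, which requires a finite rank condition and amenability of the almost stabilizers of arcs. We need no condition of this kind.\\

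Our strategy is as follows. We have to cut a finite graph, whose edges are labelled by $k$ automorphisms, into small pieces. We do so by finding for each piece a point of the building which, seen from the vertices of the piece, has only boundedly many positions. A generic Busemann function first gives an almost invariant point, which is far from a prescribed finite set. A semistability argument, in the spirit of \cite{KLM}, then gives an almost invariant segment issuing from it. Such a segment determines an exactly invariant parallel set, and we conclude by induction in its cross-section, as one does with refined boundaries \cite{Cap}.\\

{\bf Structure of the paper.} The first section collects the geometric lemmas. The second one translates uniform exactness into a statement about finite graphs. The third section introduces systems of charts, which are needed for the induction. The almost invariant point is constructed in the fourth section, and the almost invariant segment in the fifth. The last section proves the theorem.

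\section{Euclidean buildings}\label{sec:build}

In this section we fix the notation and prove some elementary lemmas. Our references are \cite[Sections 4 and 5]{KL} and \cite{Par}.

\subsection{Basic facts}

Let $W$ be a finite reflection group of $\R^n$ without nonzero fixed vector, and let $\Delta$ be a closed Weyl chamber. The unit vectors $e_1,\dots,e_n$ on the edges of $\Delta$ satisfy $\langle e_i,e_j\rangle\geq0$. Let $\lambda$ be the unit vector proportional to $\sum e_i$. The letter $K$ denotes a constant which depends only on $W$, and which may change from one occurrence to the next.

A \emph{building of type $W$} is a Euclidean building in the sense of \cite{KL}, with affine Weyl group $W\ltimes\R^n$. Thickness is not assumed, so simplicial affine buildings and their products are included. Such a building $X$ is a complete CAT(0) space with a vector distance $\sigma:X\times X\to\Delta$, whose norm is the distance $d$. For $n=0$ it is a point. An \emph{automorphism} is an isometry which preserves $\sigma$ up to a symmetry of $\Delta$. A segment is \emph{singular} if its vector length is a multiple of some $e_i$.

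We use the following standard facts.
\begin{enumerate}[(B1)]
\item The boundary $\partial X$ and the spaces of directions $\Sigma_z$ are spherical buildings of type $W$, and the map $\partial X\to\Sigma_z$ preserves types. So the angle between directions of given types takes finitely many values. Two segments with the same direction at $z$ have a common initial piece.
\item A point of $X$ and a chamber of $\Sigma_z$ always lie in a common apartment. If $c$ is a chamber of $\partial X$, each sector $Q(z,c)$ lies in an apartment. There is a $1$-Lipschitz map $\rho:X\to\R^n$ which is an isometry on each apartment having $c$ at infinity, and which sends $Q(z,c)$ onto $\rho(z)+\Delta$.
\item Let $\zeta,\zeta'\in\partial X$ be opposite, and let $P$ be the union of the lines joining them. If $\zeta$ is regular, $P$ is an apartment. If $\zeta$ has type $e_i$, then $P=\R\times X'$, where $X'$ is a building of dimension $n-1$ whose type $W'$ is the stabilizer of $e_i$.
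\item An ultralimit of rescaled buildings of type $W$ is a building of type $W$, and $\sigma$ passes to the limit.
\end{enumerate}

The Busemann function $b_\xi$ of $\xi\in\partial X$ has derivative $-\cos\angle(v,\xi)$ in the direction $v$. In an ultralimit, normalized Busemann functions of a given type converge to a Busemann function of this type. Indeed, the limit is $1$-Lipschitz and decreases at unit speed along a family of asymptotic rays, one from each point.

\subsection{Rays and sectors}

\begin{lemma}\label{rays}
\begin{enumerate}[(i)]
\item Two singular segments of length $t$, with the same origin and with endpoints at distance at most $a$, coincide up to time $t-Ka$.
\item In the situation of (B3), assume that $\zeta$ has type $\lambda$ or $e_i$. Then the ray from $z$ to $\zeta$ lies in $P$ from time $K\,d(z,P)$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
Where two singular segments separate, they make an angle at least $1/K$ by (B1). This gives (i) by comparison.

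For (ii), normalize $h=b_\zeta+b_{\zeta'}$ to vanish on $P$, so that $0\leq h\leq2d(\cdot,P)$. Outside $P$ the directions of $\zeta$ and $\zeta'$ are not opposite, so their angle is at most $\pi-1/K$. Hence $h$ decreases at a rate at least $1/K$ along the ray, until the ray enters $P$.
\end{proof}

\begin{lemma}\label{round}
Let $\ell>0$, and partition $\R^n$ by a grid of half-open cubes of side $\ell$. There is a map $\phi:X\to X$, moving points by at most $K\ell$, such that $\phi(z)=\phi(z')$ whenever $d(z,z')\leq\ell$ and $\rho(z),\rho(z')$ lie in the same cube. In particular $\phi$ takes at most $2^n$ values on a set of diameter at most $\ell$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the constant of Lemma \ref{rays}(ii). For each cube choose a point $v$, at distance at most $K\ell$ from it, which lies in $u+\kappa\ell\lambda+\Delta$ for every $u$ in the cube. Let $\phi(z)$ be the point of $Q(z,c)$ above the point $v$ chosen for the cube of $\rho(z)$.

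Let $z,z'$ be as in the statement, and let $A\supset Q(z,c)$ be an apartment. The ray of type $\lambda$ in $Q(z',c)$ is in $A$ at time $\kappa\ell$. The subsector based at this point lies in $A$ and contains $\phi(z')$. As $\rho$ is injective on $A$, we get $\phi(z)=\phi(z')$.
\end{proof}

\subsection{Convex functions and flats}

For $a\in X$ and a unit vector $v\in\Delta$, put $f_{a,v}(z)=\langle v,\sigma(a,z)\rangle$. This is the supremum of the functions $b_\xi-b_\xi(a)$, for $\xi$ of type opposite to $v$. So it is convex and $1$-Lipschitz. By (B2), on each chamber of $\Sigma_z$ its derivative is the maximum of some of the linear forms in $Wv$.

We write $f_a=f_{a,\lambda}$, and note that $f_a\geq d(a,\cdot)/K$. For a finite set $F\subset X$, let $\cC(F)$ be the collection of the minimum sets of the functions $\sum_{a\in F}\mu_af_a$, where $\mu$ ranges over probability vectors. We call these sets the \emph{flats} of $F$. If $F\subset F'$, then $\cC(F)\subset\cC(F')$.

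\begin{lemma}\label{flats}
\begin{enumerate}[(i)]
\item Each flat of $F$ is isometric to a nonempty compact convex subset of $\R^n$, and lies within $K\diam F$ of $F$. The number of flats is bounded in terms of $W$ and $|F|$.
\item Let $\Phi=\max_{a\in F}(f_a-t_a)$, with $t_a\in\R$. At every point which lies in no flat of $F$, the function $\Phi$ has derivative at most $-1/K$ in some direction.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\sum\mu_af_a$ is convex and at least $d(\cdot,F)/K$, and it is at most $\diam F$ on $F$. So its minimum set $C$ is nonempty, closed, convex, and within $K\diam F$ of $F$.

If $\mu_a>0$, then $f_a$ is affine along the segments of $C$. It is a positive combination of the convex functions $f_{a,e_i}$, so these are affine too. Hence $\sigma(a,\cdot)$ is affine along the segments of $C$. By (B2) it has unit speed along them, so it embeds $C$ isometrically in $\R^n$.

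Whether a point $z$ minimizes $\sum\mu_af_a$ depends only on $\mu$ and on the set of tuples of derivatives of the $f_a$ on the chambers of $\Sigma_z$. There are boundedly many possibilities for this set of tuples. This bounds the number of flats.

(ii) On each chamber of $\Sigma_z$, the derivative of $\Phi$ is the maximum of some forms in $W\lambda$. So if it takes a negative value, it takes a value at most $-1/K$. Otherwise $z$ minimizes $\Phi$. Then the convex set
$$\{u\in\R^F:\ \text{there is $w\in X$ with $u_a\geq f_a(w)-t_a$ for all $a$}\}$$
misses the open set where all $u_a<\Phi(z)$. Separating these sets gives a probability vector $\mu$ such that $z$ minimizes $\sum\mu_af_a$.
\end{proof}

\subsection{Hulls}

Let $z,z'\in X$, with $\sigma(z,z')=\sum t_ie_i$. Their \emph{hull} is
$$\Pi(z,z')=\{w:\ \sigma(z,w)+\sigma(w,z')=\sigma(z,z')\}.$$
If $z'\in Q(z,c)$, this is the parallelepiped $\{z+\sum u_ie_i:0\leq u_i\leq t_i\}$ of $Q(z,c)$. Indeed, for $w$ in the hull, the Busemann function of type $\lambda$ centered in $c$ must decrease along $[z,w]$ at the largest rate allowed by the type of this segment. This forces $w\in Q(z,c)$.

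All points of the hull are within $d(z,z')$ of $z$. We call $z+t_ie_i$ its \emph{$i$-th corner}. By (B4), hulls and corners pass to ultralimits. Hence, for every $\theta'>0$ there is $\theta>0$ such that:
\begin{equation}\label{corner}
\parbox{0.85\textwidth}{if $d(z,x)$ and $d(z',x')$ are at most $\theta\,d(x,x')$, then the $i$-th corners of $\Pi(z,z')$ and $\Pi(x,x')$ are within $\theta'd(x,x')$ of each other.}
\end{equation}

Let $\Omega(a,t)$ be the set where $f_{a,v}\leq t$ for all unit vectors $v\in\Delta$ normal to a wall. It contains $B(a,t)$ and is contained in $B(a,Kt)$. On an apartment, these functions $f_{a,v}$ are convex, with gradients normal to walls. So $\Omega(a,t)$ meets each apartment in an intersection of half-apartments, and contains the hull of any two of its points.

Fix a unit vector $\nu\in\Delta$ which is orthogonal to none of the vectors $we_i$, for $w\in W$. Call a Busemann function \emph{generic} if it has type $\nu$.

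\begin{lemma}\label{sharp}
There is an even integer $K_1$, depending only on $W$, with the following property. Let $\Pi_0(z,z')$ be the finite set of points of $\Pi(z,z')$ for which each $u_i$ is an integer multiple of $t_i/K_1$. For every generic Busemann function $b$, there is $w\in\Pi_0(z,z')$ with
$$b(w)\leq\max(b(z),b(z'))-d(z,z')/K_1.$$
\end{lemma}

\begin{proof}
If not, rescaling counterexamples and taking an ultralimit gives points $z\neq z'$ and a generic $b=b_\xi$ such that $b\leq0$ at $z$ and $z'$, and $b\geq0$ on $\Pi(z,z')$. Then $b$ vanishes on $[z,z']$.

At the midpoint of $[z,z']$, consider the simplex spanned by the directions $e_i$ with $t_i>0$. It consists of directions into the hull, and the direction of $z'$ is in its interior. On this simplex $-\cos\angle(\cdot,\xi)$ is linear and nonnegative, and it vanishes at an interior point. So it vanishes at the vertices, which contradicts the choice of $\nu$.
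\end{proof}

\section{Uniform exactness}\label{sec:ue}

\begin{definition}
A class $\cG$ of groups is \emph{uniformly exact} if for all $k$ and $\eps>0$ there is $N$ with the following property. For every $G\in\cG$ and every symmetric subset $E\ni1$ of $G$ with $|E|\leq k$, there are probability measures $\eta_x$ on $G$, for $x\in G$, such that $\eta_x$ is supported in $xE^N$ and
$$\|\eta_x-\eta_{xs}\|_1\leq\eps\qquad(x\in G,\ s\in E).$$
The function $(k,\eps)\mapsto N$ is a \emph{modulus} for $\cG$.
\end{definition}

For a single group $G$, this is the finitary form of the definition in \cite{Oz}, which is that the ultrapower $G^\cU$ acts amenably on $(\ell^\infty G)^\cU$. Clearly a subgroup inherits a modulus.

From now on, a \emph{graph} is finite and carries a probability measure on its edges. A \emph{$\delta$-cut} consists in deleting edges of total mass at most $\delta$. Its \emph{pieces} are the connected components of what remains. A piece is again a graph after normalization, unless its edges have total mass zero, in which case we delete them. A $\delta$-cut followed by a $\delta'$-cut of each piece is a $(\delta+\delta')$-cut.

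The next lemma is a standard rounding argument \cite{KT}.

\begin{lemma}\label{sample}
Let $\mu_y$ be finitely supported probability measures, indexed by the vertices of a graph, with $\|\mu_y-\mu_{y'}\|_1\leq\delta$ along edges. There is a $\delta$-cut such that, on each piece, the supports of the $\mu_y$ have a common element.
\end{lemma}

\begin{proof}
Take independent exponential random variables $T_t$, and let $t(y)$ minimize $T_t/\mu_y(t)$. The probability that $t(y)=t(y')$ is at least $\sum_t\min(\mu_y,\mu_{y'})/\sum_t\max(\mu_y,\mu_{y'})\geq1-\delta$. Delete the edges where $t$ changes, for a suitable outcome.
\end{proof}

The following criterion is a uniform version of a known characterization of property A \cite{Sa,El}.

\begin{proposition}\label{criterion}
A class $\cG$ is uniformly exact if and only if for all $k$ and $\eps>0$ there is $N$ with the following property. Let $y\mapsto g_y$ be a map from the vertices of a graph to some $G\in\cG$, such that $g_y^{-1}g_{y'}$ takes at most $k$ values on oriented edges. Then there is an $\eps$-cut such that $g_y$ takes at most $N$ values on each piece.
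\end{proposition}

\begin{proof}
If $\cG$ is uniformly exact, let $E$ consist of $1$ and the labels, and apply Lemma \ref{sample} to $\mu_y=\eta_{g_y}$. On each piece, the $g_y$ lie in one translate of a bounded power of $E$.

Conversely, let $Y$ be a finite subset of $G$, with edges $\{x,xs\}$ for $s\in E$. For every probability measure on the edges, there is an $\eps$-cut with pieces of at most $N$ vertices. By the minimax theorem, there is a random partition of $Y$ into connected sets of at most $N$ vertices, which cuts each edge with probability at most $\eps$. Let $\eta_x$ be the expectation of the uniform measure on the part containing $x$. It is supported in $xE^N$, and $\|\eta_x-\eta_{xs}\|_1\leq2\eps$ along edges. Take a limit as $Y$ exhausts $G$.
\end{proof}

\begin{lemma}\label{cuts}
Let $Y$ be a graph and $0<\delta<1$.
\begin{enumerate}[(i)]
\item Let $\beta:Y\to\R$ have at most $k$ different increments along oriented edges. There is a $\delta$-cut such that the number of values of $\beta$ on each piece is bounded in terms of $k$ and $\delta$.
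\item Let $p:Y\to X$ satisfy $d(p(y),p(y'))\leq r$ along edges. There is a $\delta$-cut such that the image of each piece has diameter at most $Kr/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\alpha_1,\dots,\alpha_k$ be the increments. Apply Lemma \ref{sample} to the law of $\beta(y)+\sum m_i\alpha_i$, where the $m_i$ are independent and uniform in $\{1,\dots,\lceil2/\delta\rceil\}$.

For (ii), we may assume $r>0$. Apply Lemma \ref{round} with $\ell=nr/\delta$ and a randomly translated grid. Along each edge, $\phi\circ p$ changes with probability at most $\delta$.
\end{proof}

\section{Systems of charts}\label{sec:charts}

An automorphism of $X$ which almost preserves a long singular segment acts only on a ball of the cross-section. So we have to replace automorphisms by local charts.

\begin{definition}
Let $Y$ be a graph, $X$ a building of type $W$, and $R\in(0,\infty]$. A \emph{$k$-system of charts} of radius $R$ consists of points $a_y\in X$ and bijections $g_y:B_y\to B(a_y,R)$, for the vertices $y$ of $Y$, such that:
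\begin{enumerate}[(i)]
\item each $B_y$ is one of $k$ disjoint pointed sets with a $\Delta$-valued distance, called the \emph{models}, and $g_y$ preserves the vector distance and sends the base point to $a_y$;
\item the partial maps $g_y^{-1}g_{y'}$ take at most $k$ values on oriented edges.
\end{enumerate}
We write $D$ for the diameter of the set of all $a_y$. The system is \emph{wide} if $R\geq K_0D$, where $K_0=K_0(W)$ is specified below.
\end{definition}

Our goal is the following statement.

\begin{theorem}\label{charts}
For all $W$, $k$ and $\eps>0$ there is $N$ with the following property. Every graph with a wide $k$-system of charts has an $\eps$-cut such that, for each piece, there is a point $w\in X$ for which $g_y^{-1}w$ is defined on the piece and takes at most $N$ values on it.
\end{theorem}

In what follows, \emph{bounded} means bounded in terms of $W$, $k$ and the parameters of the statement at hand. Suppose that a point, a segment or a subset $O(y)$ of $B(a_y,R)$ is attached to each vertex $y$ of a graph, or of a piece. We call $O$ \emph{tame} if $g_y^{-1}O(y)$ takes boundedly many values. Tame finite sets are also required to have bounded cardinality. We use two evident principles.
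\begin{enumerate}[(T1)]
\item If $O$ is tame, then the collection of the $O(y')$, for $y'$ adjacent or equal to $y$, is tame.
\item Consider a construction which uses only tame objects, vector distances in $B(a_y,R)$, and real parameters which do not depend on $y$. Then its result is tame. When it involves a choice, we make this choice in the model.
\end{enumerate}

All the constructions below take place within $KD$ of the points $a_y$, with $K$ independent of $k$ and of the other parameters. We choose $K_0$ so large that this region lies in all the balls $B(a_y,R)$. After a cut, we keep the objects which were defined before it.

\section{Moving away from a finite set}\label{sec:far}

\begin{proposition}\label{far}
Consider a wide $k$-system of charts, and tame nonempty finite sets $P_0(y)$ within $KD$ of $a_y$. Let $C$ be a positive integer and $\delta>0$. There are a tame point $p(y)$ within $KD$ of $a_y$, a $\delta$-cut, and for each piece a number $r\geq0$, such that on this piece
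$$d(p(y),p(y'))\leq r\ \text{ along edges},\qquad d(p(y),P_0(y))\geq Cr\ \text{ at all vertices}.$$
The bound for $p$ depends only on $W,k,C,\delta$ and on the bound for $P_0$.
\end{proposition}

\begin{proof}
{\bf Closing up.} We define finite sets $\Lambda_j\subset(0,\infty)$ and $P_j(y)\subset X$ by induction. Let $\Lambda_j$ consist of the numbers $\frac m{m'}d(z,z')$, where $1\leq m,m'\leq j+1$, and $z\neq z'$ lie in $P_j(y)$ for some $y$. Now take all pairs $z,z'$ in the union of the $P_j(y')$, for $y'$ adjacent or equal to $y$. Let $P_{j+1}(y)$ consist of the sets $\Pi_0(z,z')$, and of the points of $[z,z']$ whose distance to $z$ is in $\Lambda_j$.

These sets stay in a set $\Omega(a,t)$ of diameter at most $KD$ containing all the $P_0(y)$. For each $j$, the set $P_j$ is tame and $|\Lambda_j|$ is bounded. So it suffices to find $p(y)$ in $P_N(y)$, with $N$ bounded.

Suppose that this fails. Take a counterexample for each $N$, choose a generic Busemann function $b$ in each of them, and form the ultraproduct, keeping the same notation. Distances and values of $b$ now lie in an ultrapower of $\R$, and the edges carry the Loeb probability measure. The sets
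$$M(y)=\bigcup_jP_j(y),\qquad\Lambda=\bigcup_j\Lambda_j$$
are countable, and $M(y)=M(y')$ along every edge. The set $\Lambda$ is closed under multiplication by positive rationals, and contains the nonzero distances in $M(y)$. Lemma \ref{sharp} holds inside $M(y)$, and $M(y)$ contains the midpoints of its pairs.

We fix an enumeration of $\Lambda$ and internal enumerations of the $P_j(y)$, and always choose the first admissible element. Everything below is then defined by countably many internal conditions, hence is measurable.

Put
$$H(y)=\{t\in\Lambda:\ \text{for every $z\in M(y)$ there is $z'\in M(y)$ with $b(z')\leq b(z)-t$}\}.$$
This is an initial segment of $\Lambda$, closed under rational multiples, and constant along edges. We distinguish two cases, according to whether or not there is $z\in M(y)$ such that all nonzero distances in
$$S(z)=\{w\in M(y):b(w)\leq b(z)\}$$
belong to $H(y)$. The case depends only on $M(y)$, so it is constant along edges.

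\medskip
{\bf First case: there is no such $z$.} Let $t_j$ be the smallest element of $\Lambda\setminus H(y)$ among the first $j$ elements of $\Lambda$. It is defined for large $j$, and is constant along edges.

For $a\in P_0(y)$, the set $S(a)$ has a nonzero distance outside $H(y)$. By Lemma \ref{sharp}, there are therefore $z_0\in M(y)$ and $t\in\Lambda\setminus H(y)$ such that $b(z_0)\leq b(a)-t$ for all $a\in P_0(y)$. For large $j$ we have $CK_1t_j\leq t$. Since $t_j\notin H(y)$, we can choose $p(y)\in S(z_0)$ such that $b>b(p(y))-t_j$ on $M(y)$.

Put $r=K_1t_j$. Along an edge, Lemma \ref{sharp} gives $d(p(y),p(y'))\leq r$. For large $j$, depending on $y$, we also have $d(p(y),P_0(y))\geq t\geq Cr$.

\medskip
{\bf Second case: there is such a $z$.} Choose one, $z(y)$, with $b(z(y))\leq\min_{P_0(y)}b$. Along an edge, the distance $d(z(y),z(y'))$ is zero or belongs to $H(y)$. If $H(y)$ is empty, take $p=z$ and $r=0$. Otherwise, let $t_j$ be the largest element of $H(y)$ among the first $j$ elements of $\Lambda$. Every edge satisfies $d(z(y),z(y'))\leq t_j$ for large $j$.

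We claim that, for $w\in M(y)$ and $t\in H(y)$,
\begin{equation}\label{descent}
\text{there is $w'\in M(y)$ with $b(w')\leq b(w)-t$ and $d(w,w')\leq K_1t$.}
\end{equation}
Take $w_1\in M(y)$ with $b(w_1)\leq b(w)-t$. We may assume $d(w,w_1)>K_1t$. Lemma \ref{sharp} gives $w_2$ with $d(w,w_2)\leq d(w,w_1)$ and $b(w_2)\leq b(w)-d(w,w_1)/K_1$. By convexity of $b$, the point of $[w,w_2]$ at distance $\min(K_1t,d(w,w_2))$ from $w$ proves the claim.

Let $m$ be a large integer, and $L=mt_j$. Put
$$A(y)=\{w\in M(y):b(w)\leq b(z(y))-L\}.$$
Let $u(y)$ be the infimum of the standard parts of $d(z(y),w)/L$, for $w\in A(y)$. By (\ref{descent}), $u(y)\leq K_1$. Choose $p(y)\in A(y)$ with $d(z(y),p(y))\leq(u(y)+1/m)L$. Then $d(p(y),P_0(y))\geq L$.

Consider an edge with $d(z(y),z(y'))\leq t_j$, and say $b(z(y'))\leq b(z(y))$, so that $A(y')\subset A(y)$. Applying (\ref{descent}) to $p(y)$ and $t_j$ gives a point of $A(y')$, and shows that $u(y')\leq u(y)+(K_1+2)/m$. Hence both $p(y)$ and $p(y')$ are within $(u(y)+(K_1+4)/m)L$ of $z(y)$. Their midpoint lies in $A(y)$. By the CAT(0) inequality, the standard part of $(d(p(y),p(y'))/2L)^2$ is at most
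$$\Big(u(y)+\frac{K_1+4}m\Big)^2-u(y)^2.$$
If $m$ is large in terms of $C$ and $K_1$, we get $d(p(y),p(y'))\leq L/C$. We put $r=L/C$.

\medskip
{\bf Conclusion.} Call an edge good if $r(y)=r(y')$, if $d(p(y),p(y'))\leq r(y)$, and if both endpoints satisfy $d(p,P_0)\geq Cr$. In both cases, each edge is good for all large $j$. Fix $j$ such that the bad edges have measure less than $\delta/2$.

The function $r$ and the index of $p(y)$ in $M(y)$ are measurable and take countably many values. So they agree with internal functions taking finitely many values, except at the endpoints of a set of edges of measure less than $\delta/4$. It follows that, for some fixed $N$, almost all our counterexamples carry functions $r$ and $p(y)\in P_N(y)$ whose bad edges have mass at most $\delta$. Deleting these edges, and putting $r=0$ at isolated vertices, gives a contradiction.
\end{proof}

\section{Almost invariant segments}\label{sec:seg}

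\begin{proposition}\label{pair}
Consider a wide $k$-system of charts, and let $\theta,\delta\in(0,1)$. There is a $5\delta$-cut such that each piece satisfies one of the following:
\begin{enumerate}[(a)]
\item there is a tame point $p(y)$ which does not depend on $y$;
\item there are tame points $p(y),q(y)$ and $\ell>0$ such that $d(p(y),q(y))\geq\ell$ for all $y$, while the images of $p$ and $q$ have diameter at most $\theta\ell$.
\end{enumerate}
These points lie within $KD$ of $a_y$.
\end{proposition}

\begin{proof}
We choose a small $\eta>0$ in terms of $W,\theta,\delta$, and then large integers $J$ and $C$ in terms of $W,\eta,\delta$.

\medskip
{\bf The first point.} For $j\leq J+1$, let $F_j(y)$ be the set of the $a_{y'}$, for $y'$ at distance at most $j$ from $y$ in the graph. Put $\cC_j(y)=\cC(F_j(y))$. These objects are tame. For adjacent $y,y'$ we have
\begin{equation}\label{sandwich}
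F_{j-1}(y)\subset F_j(y')\subset F_{j+1}(y),
\end{equation}
and the same holds for the $\cC_j$.

For each nonempty family $\cN\subset\cC_{J+1}(y)$, choose a point $z_\cN$ which minimizes $\max_{Z\in\cN}d(\cdot,Z)$ on the compact set $\bigcup\cN$. Projecting on one member of $\cN$ shows that, for every $x\in X$,
\begin{equation}\label{zN}
\max_{Z\in\cN}d(z_\cN,Z)\leq2\max_{Z\in\cN}d(x,Z).
\end{equation}
Apply Proposition \ref{far} to the tame set $P_0(y)$ of all the $z_\cN$. The pieces with $r=0$ satisfy (a).

On a piece with $r>0$, apply Lemma \ref{cuts}(ii), and work on one of the new pieces. The image of $p$ now has diameter at most $r'=Kr/\delta$. Fix a point $x$ in this image, and put
$$s=Cr/2,\qquad s'=\eta s/2.$$
For $C$ large we have $r'\leq\eta^2s'/10$, and $d(x,P_0(y))\geq s$ for all $y$. Let $\cN_j(y)$ be the family of flats $Z\in\cC_j(y)$ with $d(x,Z)\leq\eta s$.

\medskip
{\bf Two monotone quantities.} When $\cN_j(y)$ is nonempty, put
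$$I_j(y)=\{z:\ d(x,z)=s,\ \text{and $d(z,Z)\leq2\eta s$ for all $Z\in\cN_j(y)$}\}.$$
This set is nonempty. By (\ref{zN}) and convexity, it contains the point at distance $s$ from $x$ on the segment from $x$ to $z_{\cN_j(y)}$.

The set $I_j(y)$ lies within $2\eta s$ of a subset of a flat of diameter at most $4s$. So it is covered by sets of diameter $6\eta s$, whose number depends only on $n$ and $\eta$. Let $\phi$ be given by Lemma \ref{round} for cubes of side $6\eta s$, and put $U_j(y)=\phi(I_j(y))$. These sets decrease with $j$, and their cardinality is bounded in terms of $n$ and $\eta$.

Next, consider the function
$$\Psi_{j,y}(z)=\max_{a\in F_j(y)}\big(f_a(z)-f_a(p(y))\big)+\frac{d(z,p(y))^2}{2s'}.$$
It has a unique minimizer $q_j(y)$, which is tame and lies within $2s'$ of $p(y)$. Its minimum $m_j(y)$ lies in $[-s'/2,0]$ and is nondecreasing in $j$. By strong convexity,
\begin{equation}\label{strong}
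\Psi_{j,y}(z)\geq m_j(y)+\frac{d(z,q_j(y))^2}{2s'}.
\end{equation}

Say that $y$ is \emph{stable at $j$} if the following hold:
\begin{itemize}
\item $m_{j+1}(y)-m_{j-1}(y)\leq\eta^2s'$;
\item either $\cN_{j+1}(y)$ is empty, or $\cN_{j-1}(y)$ is nonempty and $U_{j-1}(y)=U_{j+1}(y)$.
\end{itemize}
By monotonicity, the number of $j$ at which a given $y$ is unstable is bounded in terms of $n$ and $\eta$. So if $J$ is large, there is $j\in[1,J]$ such that the edges with an unstable endpoint have mass at most $\delta$. Delete them. Isolated vertices satisfy (a). On any other piece, (\ref{sandwich}) shows that $\cN_j(y)$ is either always empty or never empty.

\medskip
{\bf The second point, near a flat.} Assume that $\cN_j(y)$ is never empty. By (\ref{sandwich}) and stability, $U_j(y)$ does not depend on $y$. Pick a point $u$ in this set. It is within $K\eta s$ of $I_j(y)$, hence within $K\eta s$ of $Z\cap B(p(y),3s)$ for some $Z\in\cC_j(y)$.

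The sets $Z\cap B(p(y),3s)$ are tame and Euclidean, so they have tame finite $\eta s$-nets. Choose $q(y)$ in one of these nets, within $K\eta s$ of $u$. Then $q$ is tame and its image has diameter at most $K\eta s$. For small $\eta$ we have $d(p(y),q(y))\geq s/2$. We put $\ell=s/2$.

\medskip
{\bf The second point, away from the flats.} Assume that $\cN_j(y)$ is always empty, and put $q=q_j$. All flats of $F_j(y)$ are at distance at least $s'$ from $p(y)$. So if $q(y)$ lies in one of them, then $d(p(y),q(y))\geq s'$. If not, Lemma \ref{flats}(ii) gives a direction at $q(y)$ in which the first term of $\Psi_{j,y}$ has derivative at most $-1/K$. Minimality then forces $d(p(y),q(y))\geq s'/K$. We put $\ell=s'/K$.

Let $y'$ be adjacent or equal to $y$. On the ball $B(x,3s')$, which contains all the minimizers, (\ref{sandwich}) gives
$$\Psi_{j-1,y}\leq\Psi_{j,y'}+5r',\qquad\Psi_{j,y'}\leq\Psi_{j+1,y}+5r'.$$
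Therefore
$$\Psi_{j-1,y}(q(y'))\leq m_j(y')+5r'\leq m_{j+1}(y)+10r'\leq m_{j-1}(y)+2\eta^2s'.$$
By (\ref{strong}), $q(y')$ is within $2\eta s'$ of $q_{j-1}(y)$. Hence $d(q(y),q(y'))\leq4\eta s'$ along edges.

\medskip
In both situations, $d(p(y),q(y))\geq\ell$, and $p$ and $q$ move by at most $K\eta\ell$ along edges. Two more applications of Lemma \ref{cuts}(ii) make their images of diameter at most $K\eta\ell/\delta$. This is at most $\theta\ell$ for small $\eta$.
\end{proof}

\section{Uniform exactness for buildings}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{charts}]
We use induction on $n$, the case $n=0$ being trivial. Apply Proposition \ref{pair}, with $\delta=\eps/7$ and with a small $\theta$ depending only on $W$. The pieces of type (a) already satisfy the conclusion. We work on a piece of type (b).

\medskip
{\bf An invariant parallel set.} Fix a vertex $y_0$, and write $\sigma(p(y_0),q(y_0))=\sum t_ie_i$. Choose $i$ such that $s=t_i$ is largest, so that $s\geq d(p(y_0),q(y_0))/n$. Let $u(y)$ be the $i$-th corner of $\Pi(p(y),q(y))$, which is tame. Let $\theta'>0$ be a small constant depending only on $W$. By (\ref{corner}), we may choose $\theta$ so that, for all $y$,
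$$d(p(y),p(y_0))\leq\theta's,\qquad d(u(y),u(y_0))\leq\theta's.$$

Extend the singular segment $[p(y_0),u(y_0)]$ to a line, and let $\zeta$ be its endpoint beyond $u(y_0)$. Let $P=\R\times X'$ be the parallel set of this line. We call the first coordinate vertical, and orient it towards $\zeta$.

Let $\gamma_y$ be the ray from $p(y)$ to $\zeta$. It stays within $\theta's$ of $\gamma_{y_0}$. So by Lemma \ref{rays}(i), it coincides with the singular segment $[p(y),u(y)]$ up to time $3s/4$. In particular, the restriction of $\gamma_y$ to $[0,3s/4]$ is tame. By Lemma \ref{rays}(ii), $\gamma_y$ lies in $P$ from time $s/4$ on. Write
$$\gamma_y(s/2)=(\beta(y),a'_y)\in\R\times X'.$$
These points are within $2\theta's$ of each other. Along an edge, $\beta(y')-\beta(y)$ is determined by the distances from $\gamma_{y'}(s/2)$ to $\gamma_y(s/4)$ and $\gamma_y(3s/4)$. So $\beta$ has boundedly many increments.

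\medskip
{\bf Charts of the cross-section.} Let $R'=s/K_2$, where $K_2$ is large in terms of $W$, and put $D_y=\{\beta(y)\}\times B(a'_y,R')$. We show that $D_y$ can be described in terms of $\gamma_y$, without reference to $P$.

Consider the singular segments $I$ of length $s/2$ whose endpoints are within $R'$ of $\gamma_y(s/4)$ and $\gamma_y(3s/4)$ respectively, and whose midpoint is equidistant from these two points. The vertical segments centered at points of $D_y$ are of this kind.

Conversely, let $I$ be such a segment. At time $s/2$, the ray from the origin of $I$ to $\zeta$ is within $2R'$ of the other endpoint of $I$. By Lemma \ref{rays}, if $K_2$ is large, this ray coincides with $I$ up to time $3s/8$, and lies in $P$ from time $s/8$ on. So the middle half of $I$ is a vertical segment of $P$. Its midpoint has height $\beta(y)$ by the equidistance condition, and is within $R'$ of $\gamma_y(s/2)$ by convexity. Thus it lies in $D_y$.

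It follows that the set $B'_y=g_y^{-1}D_y$ depends only on the tame segment $g_y^{-1}\gamma_y|_{[0,3s/4]}$. So do the vertical translations of its points by at most $s/8$. Let $\sigma'$ be the vector distance of $X'$. For $v,v'\in B(a'_y,R')$ and $K_2$ large, we have
$$\sigma\big((\beta(y),v),(\beta(y)+s/8,v')\big)=\tfrac s8e_i+\sigma'(v,v').$$
So the pullback of $\sigma'$ to $B'_y$ also depends only on this tame segment.

We take one model $B'_y$ for each position of the segment. Let $g'_y:B'_y\to B(a'_y,R')$ be $g_y$ followed by the projection to $X'$. Along an edge, $g_y'^{-1}g'_{y'}$ is the vertical translation by $\beta(y)-\beta(y')$ followed by $g_y^{-1}g_{y'}$. It therefore takes boundedly many values. We have obtained a $k'$-system of charts in $X'$, with $k'$ bounded. It is wide if $2\theta'K_0(W')K_2\leq1$, which we may assume.

\medskip
{\bf The invariant point.} Apply the induction hypothesis to this system, and then Lemma \ref{cuts}(i) to $\beta$, each time with a $\delta$-cut. On each final piece, there is $w'\in X'$ such that $g_y'^{-1}w'$ and $\beta(y)$ take boundedly many values. Fix a vertex $y_1$ of the piece, and put $w=(\beta(y_1),w')$. Then $g_y^{-1}w$ is the vertical translate of $g_y'^{-1}w'$ by $\beta(y_1)-\beta(y)$, a number of size at most $2\theta's\leq s/8$. Hence it takes boundedly many values.
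\end{proof}

\begin{theorem}\label{main}
Let $\cG$ be a uniformly exact class of groups, and fix $W$. Consider the class of groups which act by automorphisms on a building of type $W$, with all point stabilizers in $\cG$. This class is uniformly exact.
\end{theorem}

\begin{proof}
We check the criterion of Proposition \ref{criterion}. Let $G$ act on $X$ as in the statement, and let $y\mapsto g_y\in G$ have at most $k$ labels. Fix $o\in X$. The maps $g_y:X\to X$ form a system of charts of infinite radius, with $a_y=g_yo$. Its models are the finitely many copies of $(X,o)$ obtained by composing $\sigma$ with a symmetry of $\Delta$.

By Theorem \ref{charts}, after an $\eps/2$-cut each piece has a point $w$ such that $g_y^{-1}w$ takes at most $N$ values. Choose one vertex of the piece for each value, and let $\bar y$ be the vertex chosen for $g_y^{-1}w$. Then $h_y=g_yg_{\bar y}^{-1}$ fixes $w$, and $h_y^{-1}h_{y'}$ takes at most $kN^2$ values on oriented edges.

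Now apply Proposition \ref{criterion} to the stabilizer of $w$. After another $\eps/2$-cut, the number of values of $h_y$ on each piece is bounded in terms of $k$, $N$, $\eps$ and the modulus of $\cG$. The same is then true of $g_y=h_yg_{\bar y}$.
\end{proof}

Since subgroups inherit a modulus, this proves the theorem stated in the introduction.

\begin{corollary}
Let $G$ act on a Euclidean building with finite point stabilizers of bounded order, for instance properly and cocompactly. Then $G$ is uniformly exact. Its ultrapower is exact, and every convergent sequence of marked subgroups of $G$ converges strongly.
\end{corollary}

\begin{proof}
Finite groups of bounded order form a uniformly exact class, so Theorem \ref{main} applies. The other assertions hold for every uniformly exact group \cite[Introduction]{Oz}.
\end{proof}

Limit groups over $G$ embed in its ultrapower, so this contains both corollaries of the introduction.

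\begin{remark}
The modulus we obtain is not explicit, because of the ultraproduct in Proposition \ref{far}. The proof uses the finiteness of $W$ throughout, and does not cover buildings of non-Euclidean type.
\end{remark}

\end{document}
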